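\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,theorem}
\usepackage[margin=2.6cm]{geometry}

\theorembodyfont{\itshape}
\theoremheaderfont{\scshape}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}{Definition}[section]
\newenvironment{proof}{\noindent{\scshape Proof\ \ }}{\hfill$\square$\medskip}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\HH}{\mathcal H_N}

\title{{\huge A Short Proof of the Selection Rules\\ for Critical Dense Polymers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The selection rules of Pearce and Rasmussen (2007) list, with their degeneracies, the eigenvalues of the double-row matrix $D_N(u)$ and of the Hamiltonian $\HH$ of critical dense polymers in the sector with $d$ defects. Morin-Duchesne (2011) proved them by studying $\HH$, leaving accidental degeneracies aside. We give a short proof that covers both operators and has no such exception. A triangular change of basis shows that the spectrum of a sector is the difference of the spectra of two exterior powers of an $(N-1)$-dimensional space. On these powers both operators are diagonalized by sine waves, and the reflection principle turns the difference into the selection rules.
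\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the selection rules for critical dense polymers on the strip, using only linear algebra and the reflection principle. The model is the member with loop fugacity $\beta=0$ of the family of integrable loop models of \cite{PRZ}. Pearce and Rasmussen \cite{PR} found an inversion identity for its double-row matrix $D_N(u)$, which determines each eigenvalue up to a choice of signs. They conjectured which choices occur in the sector with $d$ defects, and how often.

The conjecture was proved by Morin-Duchesne \cite{MD}, who embedded each sector in the $U_q(sl_2)$-invariant XX chain \cite{PS}. That proof puts the Hamiltonian of the chain in Jordan form, writes the quantum group generators and their divided powers in terms of the normal modes, and uses them to build a complement of the sector. The independence of the states in this complement is then deduced from the spectrum of Johnson graphs. The eigenvalues of $D_N(u)$ are inferred from those of the Hamiltonian $\HH$. As noted in \cite{MD}, this ignores accidental degeneracies, where distinct eigenvalues of $D_N(u)$ give the same eigenvalue of $\HH$. A similar comparison with the XX chain was later made on the cylinder \cite{MDPR}, and degeneracies in the open chain were studied with the Bethe ansatz in \cite{GHNS}.

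We keep from \cite{MD} the XX chain and the embedding of link states, but we never construct a complement made of eigenvectors. Instead we observe that the part of the chain with $n$ down spins is made of the sectors with $0,1,\dots,n$ bubbles, once each, so that the spectrum of one sector is obtained by a subtraction. The quantum group, the Jordan form and the Johnson graphs are then not needed, and the parity of $N$ matters only in the final count. A one-particle computation also diagonalizes $D_N(u)$ itself. This removes the difficulty with accidental degeneracies and makes no use of the inversion identity.

Most of the ingredients have appeared before. Free fermions were applied to dense polymers by Saleur \cite{Saleur}, and diagonalizing a transfer matrix through its action on single fermions goes back to Kaufman \cite{Kaufman}. The basis of section \ref{sec:basis} is, up to conventions, the dual canonical basis of Frenkel and Khovanov \cite{FK} (see also \cite{Chen}). Egsgaard and J{\o}rgensen \cite{EJ} wrote link states at $\beta=0$ as exterior products of their bubbles and, for $N$ odd, identified each sector with a quotient of an exterior power. The exterior algebra used below appears in spin language as the dimer representation of \cite{MDRR}. Our contribution is the short route from these ideas to the selection rules, together with the computation of section \ref{sec:D}. Everything we need from these works is proved here.

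The paper is organized as follows. Section \ref{sec:rules} defines the model, states the selection rules and rewrites them as a difference. In section \ref{sec:XX}, we diagonalize $\HH$ and $D_N(u)$ on an exterior algebra. Section \ref{sec:relation} relates this algebra to link states, and section \ref{sec:deg} concludes the proof. A reader interested only in $\HH$ may skip section \ref{sec:D}.

\section{Critical dense polymers and selection rules}\label{sec:rules}

\subsection{Link states and the double-row matrix}

The Temperley-Lieb algebra $TL_N$ at $\beta=0$ is generated by $U_1,\dots,U_{N-1}$, with
\begin{equation}\label{eq:TL}
U_j^2=0,\qquad U_jU_{j\pm1}U_j=U_j,\qquad U_jU_k=U_kU_j\quad(|j-k|>1).
\end{equation}
As usual, its elements are drawn as planar diagrams on $N$ strands, and closed loops have weight $0$.

A \emph{link state} joins some of the sites $1,\dots,N$ in pairs by non-crossing \emph{bubbles} $(p,q)$, with $p<q$. The other sites are \emph{defects}, and none of them may lie under a bubble. The sector $V_N^d$ is spanned by the link states with $d=N-2n$ defects and $n$ bubbles, where $0\le n\le N/2$. The generator $U_j$ joins the two curves ending at $j$ and $j+1$ and creates the bubble $(j,j+1)$. The result is $0$ if a loop is closed or if two defects are joined. The modules $V_N^d$ are the diagonal blocks of the link representation $\rho$ of \cite{MD}.

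The Hamiltonian is $\HH=\sum_{j=1}^{N-1}U_j$. To define the double-row matrix, let $B_1$ be the square box whose arcs join left to top and bottom to right, and $B_2$ the one whose arcs join left to bottom and top to right. Then $\sin 2u\,D_N(u)$ is the diagram made of a lower row of $N$ boxes $\cos u\,B_1+\sin u\,B_2$ and an upper row of $N$ boxes $\sin u\,B_1+\cos u\,B_2$, the two rows being joined by a half circle at each end \cite{PR}.

We translate this picture into a formula. Add two sites $-1$ and $0$, with generators $U_{-1}$ and $U_0$, and set $X_j=\cos u+\sin u\,U_j$. The $j$-th box of the lower row, read from (left, bottom) to (top, right), is $X_{j-1}$. So is the $j$-th box of the upper row, read from (bottom, right) to (left, top). The right half circle is then the strand $N$. The left one closes the strand $0$, which is done by multiplying by $U_{-1}$ on both sides. Therefore
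\begin{equation}\label{eq:D}
\sin 2u\;D_N(u)\,U_{-1}=U_{-1}\,(X_0X_1\cdots X_{N-1})(X_{N-1}\cdots X_1X_0)\,U_{-1}.
\end{equation}

\subsection{Two-column configurations}

Throughout, $M=\lfloor (N-1)/2\rfloor$ and $\theta_k=\pi k/N$.

\begin{Definition}
A two-column configuration is a pair $S=(L,R)$ of subsets $L=\{L_1<L_2<\cdots\}$ and $R=\{R_1<R_2<\cdots\}$ of the set of levels $\{1,\dots,M\}$. It is admissible if $|L|\le|R|$ and $L_\ell\ge R_\ell$ for all $\ell\le|L|$. We write $\mathcal P_r$ for the set of all configurations with $|R|-|L|=r$, and $\mathcal A_r$ for the subset of admissible ones.
\end{Definition}

Set $\epsilon_j=-1$ if $j\in L$ and $\mu_j=-1$ if $j\in R$, all other $\epsilon_j$ and $\mu_j$ being $+1$. With $\kappa_j=\cos\theta_{M+1-j}$, the eigenvalues attached to $S$ are
\begin{equation}\label{eq:lambda}
\lambda_S(u)=\prod_{j=1}^M(1+\epsilon_j\kappa_j\sin2u)(1+\mu_j\kappa_j\sin2u),
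\qquad
h_S=\tfrac12\lambda_S'(0)=\sum_{j=1}^M(\epsilon_j+\mu_j)\kappa_j .
\end{equation}
Since $\kappa_j=\sin\frac{(2j-1)\pi}{2N}$ for $N$ odd and $\kappa_j=\sin\frac{j\pi}{N}$ for $N$ even, these are the expressions of \cite{PR,MD}, with the prefactor absorbed in the product.

\begin{Lemma}\label{lem:reflection}
For $r\ge-1$, there is a bijection from $\mathcal P_r\setminus\mathcal A_r$ to $\mathcal P_{r+2}$ that preserves $\lambda_S$ and $h_S$.
\end{Lemma}
\begin{proof}
The walk $r_\ell=|R\cap[1,\ell]|-|L\cap[1,\ell]|$ starts at $0$ and has steps $0$ and $\pm1$. The configuration is admissible exactly when this walk never reaches $-1$. If it does, exchange the two columns at all levels up to and including the first one where $r_\ell=-1$. The new walk first reaches $+1$ at that level, and it ends at $r+2$. Every walk ending at $r+2\ge1$ reaches $+1$, so the operation can be undone. Exchanging $\epsilon_j$ and $\mu_j$ does not affect (\ref{eq:lambda}).
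\end{proof}

This is the classical reflection principle, in the form that proves the Jacobi-Trudi identity for tableaux with two columns.

\subsection{The selection rules}

\begin{Theorem}\label{thm:main}
The sector $V_N^d$ has a basis $\{v_S\}$, indexed by the configurations $S$ in
\begin{equation}\label{eq:rules}
N\ \textrm{odd:}\quad \mathcal A_{\frac{d-1}2},\qquad\qquad
N\ \textrm{even:}\quad \mathcal A_{\frac{d-2}2}\cup\mathcal A_{\frac d2},
\end{equation}
such that $\HH v_S=h_Sv_S$ and $D_N(u)v_S=\lambda_S(u)v_S$ for all $u$.
\end{Theorem}

In the notation of \cite{PR,MD}, $\mathcal A_r=\bigcup_pA^M_{p,p+r}$, so (\ref{eq:rules}) is the conjectured set. (The bound $p\le(N-d)/2$ imposed there follows from $p+r\le M$.) Note that $\mathcal A_{-1}$ is empty. The theorem also asserts that both operators are diagonalizable in each sector.

\section{The XX chain and free fermions}\label{sec:XX}

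\subsection{The spin representation}

Let $E=(\mathbb C^2)^{\otimes N}$, with basis the words $|s_1\dots s_N\rangle$ in the letters $0$ and $1$, and let $E_n$ be the span of the words with $n$ ones. From the matrix $C=\left(\begin{smallmatrix}0&1\\ i&0\end{smallmatrix}\right)$, we form the \emph{bubble vector} and the \emph{covector}
\begin{equation*}
\sum_{a,b}C_{ab}|ab\rangle=|01\rangle+i|10\rangle,\qquad
\sum_{a,b}(C^{-1})_{ab}\langle ab|=\langle10|-i\langle01| .
\end{equation*}
The generator $U_j$ acts on $E$ by applying the covector to the sites $j,j+1$ and then placing a bubble vector on them. The covector obeys two rules.
\begin{itemize}
\item[(a)] On a bubble vector placed at $(j,j+1)$, it gives $i-i=0$.
\item[(b)] On a bubble vector placed at $(p,j)$ with $p<j$, it moves the spin at $j+1$ to the site $p$, because $CC^{-1}=1$. On one placed at $(j+1,q)$ with $q>j+1$, it moves the spin at $j$ to the site $q$, because $C^{-1}C=1$.
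\end{itemize}
These rules give the relations (\ref{eq:TL}). This is the XX representation of $TL_N$ \cite{PS}, and each $E_n$ is a submodule.

We identify $E$ with the exterior algebra on generators $x_1,\dots,x_N$, the word with ones at $j_1<\dots<j_n$ being the monomial $x_{j_1}\cdots x_{j_n}$. Let
\begin{equation*}
f_j=ix_j+x_{j+1},\qquad W=\operatorname{span}(f_1,\dots,f_{N-1}).
\end{equation*}

\begin{Lemma}\label{lem:der}
The operator $U_j$ is a derivation of $E$, that is, $U_j(ab)=U_j(a)b+aU_j(b)$, and
\begin{equation}\label{eq:Uf}
U_jf_k=\begin{cases}f_j&\textrm{if }|j-k|=1,\\ 0&\textrm{otherwise.}\end{cases}
\end{equation}
For every $t$, the operator $1+tU_j$ is an algebra automorphism with inverse $1-tU_j$.
\end{Lemma}
\begin{proof}
Consider the derivation that sends $x_j$ to $f_j$, $x_{j+1}$ to $-if_j$ and the other generators to $0$. It acts on a monomial only through the factor $1$, $x_j$, $x_{j+1}$ or $x_jx_{j+1}$ that this monomial contains. It sends these to $0$, $f_j$, $-if_j$ and $f_j^2=0$ respectively, exactly as $U_j$ does. Equation (\ref{eq:Uf}) follows. The image of $U_j$ consists of multiples of $f_j$, so $U_j(a)U_j(b)=0$ and $1+tU_j$ preserves products. The inverse is given by $U_j^2=0$.
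\end{proof}

In particular, the exterior power $\Lambda^nW$ is a submodule of $E_n$.

\subsection{The Hamiltonian}

By (\ref{eq:Uf}), the matrix of $\HH$ in the basis $f_1,\dots,f_{N-1}$ of $W$ is the adjacency matrix of a path. It has the basis of eigenvectors
\begin{equation*}
\phi_k=\sum_{j=1}^{N-1}\sin(j\theta_k)\,f_j,\qquad \HH\phi_k=2\cos\theta_k\,\phi_k,\qquad k=1,\dots,N-1 .
\end{equation*}
For $K\subset\{1,\dots,N-1\}$, let $\phi_K=\prod_{k\in K}\phi_k$, in increasing order of $k$. The $\phi_K$ with $|K|=n$ form a basis of $\Lambda^nW$. Because $\HH$ is a derivation,
\begin{equation}\label{eq:Hphi}
\HH\,\phi_K=\Big(\sum_{k\in K}2\cos\theta_k\Big)\phi_K .
\end{equation}

\subsection{The double-row matrix}\label{sec:D}

\begin{Proposition}\label{prop:D}
For every $K\subset\{1,\dots,N-1\}$,
\begin{equation}\label{eq:Dphi}
D_N(u)\,\phi_K=\prod_{k\in K}(1+\sin2u\cos\theta_k)\prod_{k\notin K}(1-\sin2u\cos\theta_k)\;\phi_K .
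\end{equation}
\end{Proposition}
\begin{proof}
By analyticity we may take $0<u<\pi/2$. We work on the chain with sites $-1,0,\dots,N$, where lemma \ref{lem:der} holds with the two new vectors $f_{-1}$ and $f_0$. Set $t=\tan u$ and
\begin{equation*}
T(t)=(1+tU_{N-1})\cdots(1+tU_0),\qquad g=T(-t)^{-1}T(t).
\end{equation*}
Then $g$ is an automorphism, and the product of the $X_j$ in (\ref{eq:D}) is $(1+t^2)^{-N}g$. By (\ref{eq:Uf}), $U_{-1}(f_0\phi_K)=f_{-1}\phi_K$, and multiplication by $f_{-1}$ commutes with $TL_N$. Applying (\ref{eq:D}) to $f_0\phi_K$ thus gives
\begin{equation}\label{eq:Dg}
2t(1+t^2)^{N-1}\,f_{-1}\,D_N(u)\phi_K=U_{-1}\,g(f_{-1}\phi_K).
\end{equation}

It is enough to know $g$ on vectors $y=\sum_{j=-1}^{N-1}y_jf_j$. With the convention $y_N=0$, the factor $1+tU_j$ adds $t(y_{j-1}+y_{j+1})$ to $y_j$ and changes no other coordinate. Hence $z=T(t)y$ is determined by
\begin{equation}\label{eq:sweep}
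z_{-1}=y_{-1},\qquad z_j-tz_{j-1}=y_j+ty_{j+1}\quad(0\le j\le N-1).
\end{equation}
We use this twice. Below, $a_k(t)=1-2t\cos\theta_k+t^2=(1+t^2)(1-\sin2u\cos\theta_k)$, which is positive.

First take $y=f_{-1}$, so that $z_j=t^{j+1}$. Applying the remaining factors $1+tU_{N-1},\dots,1+tU_0$ of $g$ in turn produces coordinates $z_j'=2t^{j+1}+tz'_{j+1}$, with $z'_N=0$. Therefore
\begin{equation}\label{eq:vac}
U_{-1}\,g(f_{-1})=z_0'\,f_{-1},\qquad z_0'=2t(1+t^2+\dots+t^{2N-2})=2t\prod_{k=1}^{N-1}a_k(t).
\end{equation}

Next take for $y$ the vector $\psi_k(t)=a_k(t)\phi_k-(1+t^2)\sin\theta_k\,f_{-1}$. With $w_j=\sin j\theta_k$, we have $w_0=w_N=0$, so
\begin{equation*}
y_{-1}=w_{-1}-t^2w_1,\qquad y_j=a_k(t)w_j=(1+t^2)w_j-t(w_{j-1}+w_{j+1})\quad(0\le j\le N).
\end{equation*}
The solution of (\ref{eq:sweep}) is $z_j=w_j-t^2w_{j+2}$, since both sides of the recursion then equal $w_j-tw_{j-1}-t^2w_{j+2}+t^3w_{j+1}$. This solution is even in $t$, which means that
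\begin{equation*}
g\,\psi_k(t)=\psi_k(-t).
\end{equation*}

Now $f_{-1}\psi_k(\pm t)=a_k(\pm t)f_{-1}\phi_k$, and $U_{-1}\psi_k(-t)=0$ because $\psi_k$ has no component along $f_0$. Since $g$ is an automorphism and $U_{-1}$ a derivation,
\begin{equation*}
\Big(\prod_{k\in K}a_k(t)\Big)\,U_{-1}\,g(f_{-1}\phi_K)
=U_{-1}\Big(g(f_{-1})\prod_{k\in K}\psi_k(-t)\Big)
=z_0'\Big(\prod_{k\in K}a_k(-t)\Big)f_{-1}\phi_K .
\end{equation*}
We substitute (\ref{eq:Dg}) and (\ref{eq:vac}) in this identity. Multiplication by $f_{-1}$ is injective on the algebra generated by $x_1,\dots,x_N$, so $f_{-1}$ can be cancelled, and (\ref{eq:Dphi}) follows.
\end{proof}

\section{The relation between link states and fermions}\label{sec:relation}

Fix an element $c$ of $TL_N$. For a module $V$, let $\Sp(V)$ be the multiset of eigenvalues of $c$ on $V$, counted with their algebraic multiplicities. Sums and differences of spectra are taken as multisets, and $E_n$ and $\Lambda^nW$ are zero for $n<0$.

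\subsection{A basis of link states}\label{sec:basis}

\begin{Definition}
Let $0\le n\le N/2$, and let $v$ be a link state with $k\le n$ bubbles. The vector $[v]\in E_n$ is obtained by placing a bubble vector on each bubble of $v$ and by filling the defects, from left to right, with $n-k$ ones followed by $N-n-k$ zeros.
\end{Definition}

For $k=n$ this is, up to normalization, the embedding used in \cite{MD}.

\begin{Proposition}\label{prop:basis}
The vectors $[v]$ form a basis of $E_n$. In this basis the action of $TL_N$ is block triangular, with diagonal blocks $V_N^{N-2k}$ for $k=0,\dots,n$. The block $k=n$ is a submodule.
\end{Proposition}
\begin{proof}
The lexicographically first word in $[v]$ has $01$ on every bubble, and its coefficient is $1$. Conversely, take any word with $n$ ones, read $0$ as an opening and $1$ as a closing parenthesis, and match the parentheses. The unmatched letters read $1\dots10\dots0$, so the word is the first word of exactly one $[v]$. The $[v]$ are therefore unitriangular with respect to the basis of words.

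Suppose that $j$ and $j+1$ are not both defects of $v$. Then they form a bubble, or $j$ is the right end of a bubble, or $j+1$ is the left end of one. Rules (a) and (b) give $U_j[v]=[U_jv]$, since the order of the defects is unchanged. Suppose now that both sites are defects. If they carry $00$ or $11$, then $U_j[v]=0$. Otherwise they carry $10$, which requires $k<n$, and $U_j[v]=[v']$, where $v'$ is $v$ with the additional bubble $(j,j+1)$. Ordering the basis by the number of bubbles proves the claim.
\end{proof}

\subsection{A sector as a difference of exterior powers}

\begin{Proposition}\label{prop:diff}
The sector $V_N^{N-2n}$ is isomorphic to a submodule of $\Lambda^nW$, and
\begin{equation}\label{eq:diff}
\Sp(V_N^{N-2n})=\Sp(\Lambda^nW)-\Sp(\Lambda^{n-2}W).
\end{equation}
\end{Proposition}
\begin{proof}
Proposition \ref{prop:basis}, applied to $n$ and to $n-1$, gives
\begin{equation*}
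\Sp(V_N^{N-2n})=\Sp(E_n)-\Sp(E_{n-1}).
\end{equation*}
As vector spaces, $E_n=\Lambda^nW\oplus x_1\Lambda^{n-1}W$. Because $U_jx_1\in W$, we have $U_j(x_1\omega)\equiv x_1U_j\omega$ modulo $\Lambda^nW$ for all $\omega\in\Lambda^{n-1}W$. Hence $\Sp(E_n)=\Sp(\Lambda^nW)+\Sp(\Lambda^{n-1}W)$, and (\ref{eq:diff}) follows.

It remains to check that $[v]\in\Lambda^nW$ when $v$ has $n$ bubbles. Taking the bubbles in increasing order of $p$,
\begin{equation*}
[v]=\prod_{(p,q)}\big(ix_p+(-1)^{(q-p-1)/2}x_q\big).
\end{equation*}
Indeed, when a term of this product is put in increasing order, $x_q$ passes one generator for each of the $(q-p-1)/2$ bubbles nested in $(p,q)$. Modulo $W$ we have $x_{j+1}\equiv-ix_j$, and so $(-1)^{(q-p-1)/2}x_q\equiv-ix_p$. Every factor therefore lies in $W$.
\end{proof}

\section{The degeneracies}\label{sec:deg}

\noindent{\scshape Proof of theorem \ref{thm:main}\ \ }
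Let $c$ be $\HH$ or $D_N(u)$. For a set $\mathcal S$ of configurations, let $\Sp(\mathcal S)$ be the multiset of the corresponding numbers $h_S$ or $\lambda_S(u)$. To each $K\subset\{1,\dots,N-1\}$ we attach a configuration $S=(L,R)$ as follows. For $1\le j\le M$ and $k=M+1-j$,
\begin{equation*}
\mu_j=+1\iff k\in K,\qquad\qquad \epsilon_j=-1\iff N-k\in K .
\end{equation*}
This is a bijection for $N$ odd. For $N$ even, it forgets only whether $N/2\in K$. We have $\cos\theta_k=\kappa_j$, $\cos\theta_{N-k}=-\kappa_j$ and $\cos\theta_{N/2}=0$, so (\ref{eq:Hphi}) and (\ref{eq:Dphi}) say that the eigenvalues of $\phi_K$ are $h_S$ and $\lambda_S(u)$. Moreover $|K\setminus\{N/2\}|=M-|R|+|L|$. With $r=M-n$, it follows that
\begin{equation*}
\Sp(\Lambda^nW)=\begin{cases}\Sp(\mathcal P_r),&N\textrm{ odd},\\ \Sp(\mathcal P_r)+\Sp(\mathcal P_{r+1}),&N\textrm{ even}.\end{cases}
\end{equation*}
Replacing $n$ by $n-2$ replaces $r$ by $r+2$. By lemma \ref{lem:reflection}, $\Sp(\mathcal P_r)-\Sp(\mathcal P_{r+2})=\Sp(\mathcal A_r)$ whenever $r\ge-1$. Equation (\ref{eq:diff}) thus becomes, for $d=N-2n$,
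\begin{equation}\label{eq:final}
\Sp(V_N^{d})=\begin{cases}\Sp(\mathcal A_r),&N\textrm{ odd},\quad r=\frac{d-1}2,\\[2pt] \Sp(\mathcal A_r)+\Sp(\mathcal A_{r+1}),&N\textrm{ even},\quad r=\frac{d-2}2.\end{cases}
\end{equation}
These are the selection rules, both for $\HH$ and for $D_N(u)$.

Finally, $\HH$ and all the $D_N(u)$ are simultaneously diagonal on $\Lambda^nW$. The submodule $V_N^d$ therefore has a basis of common eigenvectors, each with eigenvalues of the form $h_S$ and $\lambda_S(u)$. To label this basis by (\ref{eq:rules}), apply (\ref{eq:final}) at a value of $u$ where distinct functions $\lambda_S$ take distinct values, and recall that $\lambda_S$ determines $h_S$.
\hfill$\square$\medskip

The degeneracy formulas of \cite{MD} can be read off. The $\kappa_j$ are distinct and positive, so giving the function $\lambda_S$ amounts to giving the sums $\epsilon_j+\mu_j$. If $m$ of these sums are non-zero, exactly $\binom{M-m}{(M-m-r)/2}$ configurations in $\mathcal P_r$ produce them. Write $n-m=2b+\delta$ with $\delta\in\{0,1\}$. The degeneracy of $\lambda_S$ in $V_N^{N-2n}$ is then
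\begin{equation*}
\binom{M-m}{b}-\binom{M-m}{b-1},
\end{equation*}
except that it is $0$ when $N$ is odd and $\delta=1$. The degeneracy of an eigenvalue $h$ of $\HH$ is the sum of these numbers over the distinct functions $\lambda_S$ with $h_S=h$. This accounts for all accidental degeneracies.

\section{Conclusion}\label{sec:conclusion}

We have proved the selection rules of \cite{PR} for $\HH$ and for $D_N(u)$, for every width $N$ and every number of defects, and we have shown that these operators are simultaneously diagonalizable in each sector. The proof also explains the shape of the rules. Admissibility expresses the subtraction of $\Lambda^{n-2}W$ from $\Lambda^nW$, and the second family of configurations for $N$ even comes from the mode $\phi_{N/2}$ of zero energy. Selection rules have been conjectured for more general boundary conditions in \cite{PRV}. We have not treated them here, and it would be interesting to know whether they too follow from such a subtraction.

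\end{document}
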